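\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\nl}[1]{\Vert #1\Vert_{\mathcal{L}_1(\mathcal{D}_p)}}
\newcommand{\lp}{\mathcal{L}_1(\mathcal{D}_p)}
\newcommand{\fp}{\hat f_p}
\newcommand{\pen}{\operatorname{pen}}
\DeclareMathOperator*{\argmin}{arg\,min}

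\title{An Elementary Proof of the $\ell_1$-Oracle Inequality\\ for the Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Massart and Meynet showed that the Lasso is nearly as good as its noiseless
counterpart, in expectation and at all confidence levels, for any target and
any normalized dictionary. They obtained this from a model selection theorem
built on Gaussian concentration. Our purpose is to give a one-page proof of
the same result, with the same regularization parameter and explicit constants.

The key idea is to apply best subset selection to the noise itself. What is
left unexplained has small correlation with every variable, by Pythagoras'
theorem, and what is explained has small norm, by the Laplace transform of a
chi-square variable. Neither concentration of measure nor any peeling or
discretization is needed.

The argument also yields their oracle inequalities for infinite dictionaries,
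and it applies to sub-Gaussian noise.

\medskip\noindent
\textbf{Key-words:} Lasso, $\ell_1$-oracle inequalities, best subset selection,
generalized linear Gaussian model.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We are concerned with the estimation of an element $f$ of a Hilbert space,
observed in Gaussian noise of level $\eps$, by a linear combination of the
elements of a dictionary $\D_p=\{\phi_1,\dots,\phi_p\}$. The Lasso $\fp$ of
Tibshirani \cite{Tib} minimizes the least squares criterion plus $\lambda_p$
times the $\ell_1$-norm. The main theorem of Massart and Meynet
\cite[Theorem 3.2]{MM} (see also \cite{MM11}) states that if
$\max_j\norm{\phi_j}\le1$ and $\lambda_p\ge4\eps(\sqrt{\ln p}+1)$, then for all
$z>0$, with probability larger than $1-3.4\,e^{-z}$,
\begin{equation}\label{eq:MM}
\norm{f-\fp}^2+\lambda_p\nl{\fp}\le
C\Big[\inf_{h\in\lp}\big(\norm{f-h}^2+\lambda_p\nl{h}\big)
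+\lambda_p\,\eps(1+z)\Big],
\end{equation}
where $C$ is an absolute constant. The same bound, without $z$, holds in
expectation.

\medskip
The difficulty in \eqref{eq:MM} is that one value of $\lambda_p$ must serve for
every $z$. The familiar short argument, used for instance by Rigollet and
Tsybakov \cite{RT}, works on the event where all correlations between the noise
and the variables are below $\lambda_p/2$. It gives nothing off this event, so
$\lambda_p$ has to grow with $z$ and no bound in expectation follows.

Three ways around this difficulty are known to us. Massart and Meynet regard the
Lasso as a selection among countably many $\ell_1$-balls, and apply a general
model selection theorem whose proof controls a weighted Gaussian supremum on
each ball. Barron and his coauthors \cite{HCB,BHLL,CB} obtain risk bounds of a
similar form by approximating each candidate by a random point of a discrete
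set, and then using Kraft's inequality. Finally, Bellec, Lecu\'e and Tsybakov
\cite{BLT18,BLT17} and Bellec and Tsybakov \cite{BT} free the regularization
parameter from the confidence level by Gaussian concentration around the median.
Their statements concern sparsity oracle inequalities, but
\cite[Proposition 3.1]{BLT17} is the result closest to our Lemma \ref{lem:noise}
and provides the shortest route to \eqref{eq:MM} that we know in the literature.
That route leaves the real work to the Gaussian isoperimetric inequality.

\medskip
In this paper we show that none of these tools is needed. We remove from the
noise its projection $g$ on a best subset of variables. The remainder
\emph{always} has small correlation with the dictionary, and $\norm g^2$ has an
exponential moment bounded independently of $p$. The familiar argument then runs
on the whole probability space, at the cost of a term of order
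$\eps^2\norm g^2$. Apart from the inequalities of Markov and Jensen, the only
probabilistic fact used is $\E\exp(\frac49\chi^2_d)=3^d$.

The ingredients are classical. That the residual of an $\ell_0$-penalized fit
has small correlation with each variable is well known, see Zhang and Zhang
\cite{ZZ}. It is also the energy increment argument behind the weak regularity
lemma of Frieze and Kannan \cite{FK}, in the Hilbert space form of Lov\'asz and
Szegedy \cite{LS}. Summing chi-square bounds over subsets is the standard
analysis of $\ell_0$-penalties, as in Foster and George \cite{FG} and Birg\'e
and Massart \cite{BM}. Our contribution is to apply these two facts to the noise
in order to prove \eqref{eq:MM}, which we have not seen done elsewhere.

\medskip
The plan is as follows. Section \ref{sec:model} fixes the framework. Section
\ref{sec:finite} states the oracle inequality, and Section \ref{sec:infinite}
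its versions for infinite dictionaries. Section \ref{sec:key} explains the key
idea and states the lemma on which everything rests. Proofs are gathered in
Section \ref{sec:proofs}; the complete proof of \eqref{eq:MM} is Section
\ref{sec:mainproof}.

\section{Models and notations}\label{sec:model}

\subsection{General framework and statistical problem}

The setting is that of \cite{MM}. Let $\HH$ be a separable Hilbert space and let
$W$ be an isonormal process on $\HH$, that is, a centered Gaussian process with
$\E[W(u)W(v)]=\langle u,v\rangle$. For an unknown $f\in\HH$ and a given
$\eps>0$, the data are
\[
Y(h)=\langle f,h\rangle+\eps W(h),\qquad h\in\HH .
\]

\begin{example}\label{ex:reg}
Fixed design regression, $Y_i=f(x_i)+\sigma\eta_i$ for $i=1,\dots,n$ with
independent standard normal $\eta_i$, corresponds to $\HH=\R^n$,
$\langle u,v\rangle=n^{-1}\sum_iu_iv_i$ and $\eps=\sigma/\sqrt n$. Functions are
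then identified with their vectors of values at the design points. The white
noise model corresponds to $\HH=\mathbb{L}_2([0,1])$.
\end{example}

Given a finite or countable dictionary $\{\phi_j\}_j\subset\HH$, we take as
usual a version of $W$ which is linear on its linear span. (If $(e_i)$ is
obtained from the dictionary by the Gram--Schmidt procedure, the finite sum
$\sum_i\langle u,e_i\rangle W(e_i)$ is such a version.)

\subsection{Penalized least squares estimators}

The estimators below minimize the sum of a penalty and of the least squares
criterion
\begin{equation}\label{eq:gamma}
\gamma(h):=-2Y(h)+\norm h^2=\norm{f-h}^2-\norm f^2-2\eps W(h).
\end{equation}
We write $\lp$ for the linear span of $\D_p=\{\phi_1,\dots,\phi_p\}$, with the
norm
\[
\nl h:=\inf\Big\{\sum_{j=1}^p|\theta_j|\ :\ h=\sum_{j=1}^p\theta_j\phi_j\Big\}.
\]

\section{The Lasso for finite dictionaries}\label{sec:finite}

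\subsection{Definition of the Lasso estimator}

For $\lambda_p>0$, the Lasso is
\begin{equation}\label{eq:lasso}
\fp:=\argmin_{h\in\lp}\ \gamma(h)+\lambda_p\nl h ,
\end{equation}
the unique minimizer of a strictly convex and coercive function on a
finite-dimensional space. Its performance is measured by the noiseless criterion
\[
L_p(h):=\norm{f-h}^2+\lambda_p\nl h .
\]

\subsection{The $\ell_1$-oracle inequality}

Here is the theorem of Massart and Meynet, in a slightly stronger form.

\begin{theorem}\label{thm:main}
Let $p\ge1$. Suppose that $\max_{j\le p}\norm{\phi_j}\le1$ and
\begin{equation}\label{eq:lambda}
\lambda_p\ge4\eps\big(\sqrt{\ln p}+1\big).
\end{equation}
Then for every $f\in\HH$ and $z>0$, with probability at least $1-3.1\,e^{-z}$,
\begin{equation}\label{eq:proba}
L_p(\fp)\le15\inf_{h\in\lp}L_p(h)+165\,\eps^2z .
\end{equation}
Moreover,
\begin{equation}\label{eq:mean}
\E\big[L_p(\fp)\big]\le15\inf_{h\in\lp}L_p(h)+182\,\eps^2 .
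\end{equation}
\end{theorem}

Since $\eps^2\le\lambda_p\eps/4$, this contains \eqref{eq:MM} and its version in
expectation, that is, all of \cite[Theorem 3.2]{MM}, with $C=46$.

\begin{remark}\label{rem:main}
The constants have not been optimized. Two further statements come at little
cost, and are checked in Section \ref{sec:proofrem}.
\begin{enumerate}
\item The approximation term can be given the constant one. With probability at
least $1-3.1\,e^{-z}$,
\[
\norm{f-\fp}^2+\tfrac18\lambda_p\nl{\fp}\le
\inf_{h\in\lp}\Big(\norm{f-h}^2+\tfrac{15}8\lambda_p\nl h\Big)+9\eps^2z .
\]
\item The noise need not be Gaussian. Theorem \ref{thm:main} holds, with the
same constants, for any random linear form $W$ on $\lp$ such that
$\E e^{W(u)}\le e^{\norm u^2/2}$ for all $u\in\lp$.
\end{enumerate}
\end{remark}

\section{The Lasso for infinite dictionaries}\label{sec:infinite}

The two other oracle inequalities of \cite{MM} for the Lasso, namely Theorems
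4.2 and 6.1 there, can be recovered in the same way. This section is not needed
for Theorem \ref{thm:main}.

\subsection{Countable dictionaries: the selected Lasso}

Let $\{\phi_j\}_{j\ge1}$ be a dictionary, truncated at the levels
$p\in\Lambda:=\{1,2,4,\dots\}$. Put $\lambda_p=4\eps(\sqrt{\ln p}+1)$ and
$\pen(p)=5\eps^2\ln p$. The selected Lasso is $\hat f_{\hat p}$, where $\hat p$
minimizes $\gamma(\fp)+\lambda_p\nl{\fp}+\pen(p)$ over $\Lambda$.

\begin{theorem}\label{thm:selected}
If $\sup_j\norm{\phi_j}\le1$, then
\[
\E\big[L_{\hat p}(\hat f_{\hat p})+\pen(\hat p)\big]\le
15\inf_{p\in\Lambda}\Big(\inf_{h\in\lp}L_p(h)+\pen(p)\Big)+2500\,\eps^2 .
\]
\end{theorem}

\subsection{Uncountable dictionaries: neural networks}

In Example \ref{ex:reg}, let $x_1,\dots,x_n\in\R^d$ and let $\D$ consist of the
functions $x\mapsto\mathbf 1_{\{\langle a,x\rangle+b>0\}}$ with $a\in\R^d$ and
$b\in\R$. Half-spaces of $\R^d$ cut out at most $(n+1)^{d+1}$ subsets of $n$
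points \cite[Chapter 9]{GKKW}. As a subset of $\HH=\R^n$, the dictionary
therefore has at most $(n+1)^{d+1}$ elements, all of norm at most one, and
Theorem \ref{thm:main} applies directly.

\begin{corollary}
The Lasso over $\D$ satisfies \eqref{eq:proba} and \eqref{eq:mean}, with
$\eps=\sigma/\sqrt n$, for any regularization parameter at least
$4\sigma n^{-1/2}\big(\sqrt{(d+1)\ln(n+1)}+1\big)$.
\end{corollary}

\section{A decomposition of the noise}\label{sec:key}

Let us now describe the idea of the proof. One would like to have
$|W(\phi_j)|\le\tau$ for all $j$, with a threshold $\tau$ a little below
$\lambda_p/(2\eps)$. When some variable violates this bound, regressing the noise
on that variable explains more than $\tau^2$ of its squared norm. So we charge
$\tau^2$ per variable and regress the noise on the most profitable subset. No
violation can remain afterwards, since otherwise one more variable would be worth
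its price. On the other hand, if $\tau^2$ exceeds $2\ln p$ by a sufficient margin,
pure noise rarely pays for any variable, so the fitted vector $g$ is small.

\begin{lemma}\label{lem:noise}
Suppose that $\max_{j\le p}\norm{\phi_j}\le1$ and let $\tau=\sqrt{3(1+\ln p)}$.
There is a random vector $g\in\lp$ such that
\begin{equation}\label{eq:resid}
|W(u)-\langle g,u\rangle|\le\tau\nl u\qquad\text{for all }u\in\lp,
\end{equation}
and
\begin{equation}\label{eq:expmom}
\E\exp\big(\norm g^2/9\big)\le e^{3/e}<3.1 .
\end{equation}
\end{lemma}

The vector $g$ is only a device of the proof. It is never computed, and it does
not depend on $f$, $\lambda_p$ or $z$.

\section{Proofs}\label{sec:proofs}

\subsection{The oracle inequality}\label{sec:mainproof}

\subsubsection{Proof of Lemma \ref{lem:noise}}

For $S\subset\{1,\dots,p\}$, let $V_S$ be the span of $\{\phi_j:j\in S\}$ and let
$\xi_S\in V_S$ be the vector such that $W(u)=\langle\xi_S,u\rangle$ for all
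$u\in V_S$. Its coordinates in an orthonormal basis of $V_S$ are independent
standard normal variables. As $\E e^{tN^2}=(1-2t)^{-1/2}$ for a standard normal
$N$ and $t<1/2$, we have
\begin{equation}\label{eq:chi}
\E\exp\big(\tfrac49\norm{\xi_S}^2\big)=3^{\dim V_S}\le3^{|S|}.
\end{equation}
Let $\hat S$ maximize $\norm{\xi_S}^2-\tau^2|S|$, ties being broken by a fixed
ordering of the subsets, and set $g:=\xi_{\hat S}$.

\medskip\noindent
\emph{Comparison of $\hat S$ with $T=\hat S\cup\{j\}$.} The vector $g$ is the
orthogonal projection of $\xi_T$ onto $V_{\hat S}$. By the Cauchy--Schwarz
inequality, Pythagoras' theorem and the maximality of $\hat S$,
\begin{equation}\label{eq:pyth}
|W(\phi_j)-\langle g,\phi_j\rangle|^2=\langle\xi_T-g,\phi_j\rangle^2
\le\norm{\xi_T-g}^2=\norm{\xi_T}^2-\norm g^2\le\tau^2 .
\end{equation}
This holds for every $j$, and \eqref{eq:resid} follows by linearity.

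\medskip\noindent
\emph{Comparison of $\hat S$ with $\emptyset$.} Maximality gives
$\norm g^2\ge\tau^2|\hat S|$, hence
$\frac19\norm g^2\le\frac49\norm{\xi_{\hat S}}^2-\frac13\tau^2|\hat S|$. Bounding
one term of a positive sum by the whole sum, and using \eqref{eq:chi} and
$e^{-\tau^2/3}=1/(ep)$, we get
\[
\E e^{\norm g^2/9}\le\sum_S\E\,e^{\frac49\norm{\xi_S}^2-\frac13\tau^2|S|}
\le\sum_S\Big(\frac3{ep}\Big)^{|S|}=\Big(1+\frac3{ep}\Big)^p\le e^{3/e}.
\]
This is \eqref{eq:expmom}.\hfill$\Box$

\subsubsection{Proof of Theorem \ref{thm:main}}

Take $\tau$ and $g$ as in Lemma \ref{lem:noise}. By \eqref{eq:lambda},
$2\eps\tau\le\frac{\sqrt3}2\lambda_p\le\frac78\lambda_p$. For $u\in\lp$, put
\[
R(u):=2\eps\big(W(u)-\langle g,f\rangle\big)
=2\eps\big(W(u)-\langle g,u\rangle\big)+2\eps\langle g,u-f\rangle .
\]
From \eqref{eq:resid} and the inequality $2ab\le\frac78a^2+\frac87b^2$,
\begin{equation}\label{eq:R}
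|R(u)|\le\tfrac78\lambda_p\nl u+2\eps\norm g\,\norm{f-u}
\le\tfrac78L_p(u)+\tfrac87\eps^2\norm g^2 .
\end{equation}
By \eqref{eq:gamma} and \eqref{eq:lasso}, $\fp$ minimizes $L_p-R$. So for every
$h\in\lp$,
\[
L_p(\fp)\le L_p(h)+R(\fp)-R(h)
\le\tfrac78L_p(\fp)+\tfrac{15}8L_p(h)+\tfrac{16}7\eps^2\norm g^2,
\]
that is,
\begin{equation}\label{eq:pathwise}
L_p(\fp)\le15\inf_{h\in\lp}L_p(h)+\tfrac{128}7\,\eps^2\norm g^2 .
\end{equation}
By \eqref{eq:expmom} and Markov's inequality, $\norm g^2\le9z$ with probability
at least $1-3.1\,e^{-z}$, which gives \eqref{eq:proba}. By \eqref{eq:expmom} and
Jensen's inequality, $\E\norm g^2\le27/e$, which gives \eqref{eq:mean}.
\hfill$\Box$

\subsection{Complements}

\subsubsection{Proof of Remark \ref{rem:main}}\label{sec:proofrem}

1. We use strong convexity, as do Koltchinskii, Lounici and Tsybakov \cite{KLT}.
The function $J=\gamma+\lambda_p\nl{\cdot}$ is the sum of $\norm{\cdot}^2$ and a
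convex function. Thus, for $h\in\lp$ and $0<t<1$,
\[
J(\fp)\le J\big((1-t)\fp+th\big)\le(1-t)J(\fp)+tJ(h)-t(1-t)\norm{\fp-h}^2 .
\]
Subtract $J(\fp)$, divide by $t$ and let $t\to0$. With \eqref{eq:gamma} and
\eqref{eq:resid}, this yields
\begin{align*}
L_p(\fp)-L_p(h)&\le2\eps W(\fp-h)-\norm{\fp-h}^2\\
&\le\tfrac78\lambda_p\nl{\fp-h}+2\eps\norm g\,\norm{\fp-h}-\norm{\fp-h}^2\\
&\le\tfrac78\lambda_p\big(\nl{\fp}+\nl h\big)+\eps^2\norm g^2 .
\end{align*}
It remains to use $\norm g^2\le9z$ as above.

\medskip\noindent
2. The law of $W$ entered only through the upper bound in \eqref{eq:chi}, which
persists by a standard linearization (see \cite{HKZ}). If $G$ is a standard
Gaussian vector of $V_S$ independent of $W$, integrating over $G$ first, or over
$W$ first, gives
\[
\E e^{\frac49\norm{\xi_S}^2}=\E e^{W(\sqrt{8/9}\,G)}
\le\E e^{\frac49\norm G^2}\le3^{|S|}.
\]
\hfill$\Box$

\subsubsection{Proof of Theorem \ref{thm:selected}}

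We repeat the construction with a price $\tau_j^2=3(1+\ln j)$ for the variable
$\phi_j$. For finite $S\subset\{1,2,\dots\}$, let $w(S)=\sum_{j\in S}\tau_j^2$,
and put
\[
Z:=\sum_S\exp\big(\tfrac49\norm{\xi_S}^2-\tfrac25w(S)\big).
\]
By \eqref{eq:chi} and $\sum_jj^{-6/5}\le6$,
\[
\E Z\le\prod_{j\ge1}\big(1+3(ej)^{-6/5}\big)\le\exp\big(18\,e^{-6/5}\big)\le e^6 .
\]
A set with $\norm{\xi_S}^2\ge w(S)$ contributes at least
$\exp(\frac2{45}\norm{\xi_S}^2)\ge1$ to $Z$. Almost surely there are thus
finitely many such sets, and $\emptyset$ is one of them. Hence
$\norm{\xi_S}^2-w(S)$ has a maximizer $\hat S$, and $g:=\xi_{\hat S}$ satisfies
$\exp(\frac2{45}\norm g^2)\le Z$. Jensen's inequality gives
$\E\norm g^2\le135$.

As in \eqref{eq:pyth}, $|W(\phi_j)-\langle g,\phi_j\rangle|\le\tau_j$ for all
$j$. Since $\tau_j\le\tau_p$ for $j\le p$, the bounds \eqref{eq:resid} and
\eqref{eq:R} hold for all $p$ at once, with the same $g$ and the same $R$. In
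particular $\gamma(u)+\lambda_p\nl u\ge-\norm{f+\eps g}^2$ for all $p$ and
$u\in\lp$, so $\hat p$ exists because $\pen(p)\to\infty$.

The pair $(\hat p,\hat f_{\hat p})$ minimizes $L_p(u)+\pen(p)-R(u)$. As
$\pen\ge0$, the step from \eqref{eq:R} to \eqref{eq:pathwise} shows that, for all
$p\in\Lambda$ and $h\in\lp$,
\[
L_{\hat p}(\hat f_{\hat p})+\pen(\hat p)
\le15\big(L_p(h)+\pen(p)\big)+\tfrac{128}7\,\eps^2\norm g^2 .
\]
Taking expectations completes the proof.\hfill$\Box$

\end{document}
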